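\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ejem}[teo]{Example}

\newcommand\h{{\cal H}}
\newcommand\bpe{{\cal B}_p({\cal H})}
\newcommand\upe{U_p({\cal H})}
\newcommand\oo{{\cal O}}
\newcommand\g{{\cal G}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\re{\operatorname{Re}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title{Spheres and minimal curves in homogeneous spaces of the $p$-Schatten unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\oo$ be a homogeneous space of the $p$-Schatten unitary group $\upe$, $p$ even, with its quotient Finsler metric. A theorem of Andruchow, Larotonda and Recht states that if $z$ is the minimal lifting of a tangent vector at $x\in\oo$, then
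$$
\delta(t)=e^{tz}\cdot x
$$
is minimal while $t\|z\|_p\le\pi/4$, and is unique. We give a short proof which does not use the convexity of the distance in $\upe$. A competing curve is lifted to the group and applied to the eigenvectors of $z$, and the resulting curves in the unit sphere are estimated by means of a tangent line to the cosine. The original argument uses that the isotropy group is exponential up to distance $\pi/2$, and we show that a merely local hypothesis does not suffice. If the group is exponential up to distance $\rho$, we obtain the radius $\min\{\pi/4,\rho/2\}$, and the term $\rho/2$ is sharp. A proof of the completeness of $\oo$ is included.
\end{abstract}

\setlength{\parindent}{0cm}
\setlength{\parskip}{4pt}

\section{Introduction}

Fix a complex Hilbert space $\h$ and an even integer $p\ge2$. We write $\bpe$ for the Schatten ideal, with norm $\|a\|_p=\Tr(|a|^p)^{1/p}$, and $\bpe_h$, $\bpe_{ah}$ for its hermitian and skew-hermitian parts. The operator norm is $\|\ \|$. The group
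$$
\upe=\{u \hbox{ unitary}: u-1\in\bpe\}
$$
has Lie algebra $\bpe_{ah}$. Curves are piecewise $C^1$ and defined on $[0,1]$. The length of a curve in $\upe$ is $L_p(\Gamma)=\int_0^1\|\dot\Gamma\|_p\,dt$, and $d_p$ is the associated distance. Each $u\in\upe$ is diagonal in some orthonormal basis, and taking the arguments of its eigenvalues in $(-\pi,\pi]$ defines $\log u\in\bpe_{ah}$, with $\|\log u\|_p\le\frac{\pi}{2}\|u-1\|_p$.

Our setting is that of Andruchow, Larotonda and Recht \cite{alr}. The group $\upe$ acts smoothly and transitively on a manifold $\oo$, and the maps $\pi_x(u)=u\cdot x$ are submersions. The isotropy group of $x$ is $G_x$, with Lie algebra $\g_x=\ker(d\pi_x)_1$. A \emph{lifting} of $X\in(T\oo)_x$ is an element $z\in\bpe_{ah}$ with $(d\pi_x)_1(z)=X$. The norm $\|X\|_x$ is the infimum of the $p$-norms of the liftings, and a lifting which attains it is called \emph{minimal}. These norms define a length $L$ and a distance $d$ in $\oo$. A curve is \emph{minimal} if its length is the distance between its endpoints.

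The isotropy groups enter through the number
$$
\rho=\inf\{d_p(1,g): g\in G_x,\ \log g\notin\g_x\},
$$
which does not depend on $x$, since these groups are conjugate. Local exponentiality of $G_x$ gives $\rho>0$, and $\rho=\infty$ for the unitary orbit of a self-adjoint operator (see Section 6). We prove the following.
\begin{enumerate}
\item If $z$ is the minimal lifting of $X\in(T\oo)_x$, the curve $\delta(t)=e^{tz}\cdot x$ is minimal on $[0,t]$ whenever $t\|z\|_p\le\min\{\pi/4,\rho/2\}$. It is the only minimal curve of constant speed with these initial data and, if moreover $t\|z\|_p<\rho/2$, the only one with these endpoints.
\item The space $(\oo,d)$ is complete.
\end{enumerate}
For $\rho\ge\pi/2$ the first statement contains the main theorem of \cite{alr} (Theorem 4.9; we refer throughout to the arXiv version). A comment on the hypothesis is in order. In \cite{alr} the group $G_x$ is only asked to be exponential in some neighbourhood of $1$. The proof, however, takes $\log g\in\g_x$ for an element $g\in G_x$ whose distance to $1$ is only known to be less than $\pi/2$; that is, it uses $\rho\ge\pi/2$. With the local hypothesis alone the radius $\pi/4$ is false, even for connected $G_x$, and the bound $\rho/2$ cannot be improved (Examples \ref{finite} and \ref{connected}). Thus we obtain the full radius $\pi/4$ under the hypothesis which is used in \cite{alr}, and a corrected radius in all remaining cases.

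The proof in \cite{alr} rests on the strict convexity of $d_p(1,\cdot)^p$ along geodesics, which is derived from estimates for the Hessian of the $p$-norm and from the differential of the exponential map. It also needs the minimality and uniqueness of geodesics in $\upe$, and a nonlinear differential equation to lift curves. The convexity theorem was later refined by Miglioli \cite{mig} and by Larotonda and Miglioli \cite{lm}. From \cite{lm}, Larotonda \cite{lar26} has recently deduced minimality with radius $\pi/2$ for every unitarily invariant norm, in finite dimension and when the isotropy group is the unitary group of a $*$-subalgebra. That paper also argues by convexity along the fibre, and does not treat uniqueness. We do not recover its larger radius or its range of norms.

None of these results is used here. Instead we prove directly that a short curve $\Gamma$ from $1$ to $e^{ia}e^{ib}$ satisfies
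$$
L_p(\Gamma)^p\ge\|a\|_p^p+p\,\Tr(a^{p-1}b).
$$
The last term vanishes when $ia$ is a minimal lifting and $ib\in\g_x$, which gives minimality, and the case of equality gives uniqueness. Beyond basic calculus and spectral theory, the only facts we quote are the minimality of great circles and the Clarkson--McCarthy inequality.

The idea of bounding lengths by mapping into a sphere is due to Porta and Recht \cite{pr}, and was applied to homogeneous spaces, for the operator norm, by Dur\'an, Mata-Lorenzo and Recht \cite{dmr}. Spheres and Jensen's inequality were used for the $p$-norms in unitary groups and Grassmannians in \cite{ar,al}. The reduction to the group by isometric liftings and the trace condition for minimal liftings come from \cite{alr}. What we add is Lemma \ref{cosine}, which allows the spheres to handle an endpoint that is free to move in a coset of $G_x$.

Section 2 deals with liftings. Section 3 contains the estimate in $\upe$, and Section 4 the main theorem. Completeness is proved in Section 5, and Section 6 collects the examples.

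\section{The quotient metric and isometric liftings}

Fix $x\in\oo$. The Clarkson--McCarthy inequality \cite{mc} states that, for $p\ge2$ and $a,b\in\bpe$,
$$
\|a+b\|_p^p+\|a-b\|_p^p\le2^{p-1}(\|a\|_p^p+\|b\|_p^p).
$$
For $w\in\bpe_{ah}$ and $y,y'\in\g_x$ it gives
$$
2^{-p}\|y-y'\|_p^p\le\tfrac12\left(\|w-y\|_p^p+\|w-y'\|_p^p\right)-\dist(w,\g_x)^p.
$$
Hence every sequence in $\g_x$ which minimizes the distance to $w$ converges, and $w$ has a unique nearest point $Q(w)\in\g_x$. The map $Q$ is continuous, because $w_n\to w$ implies that $Q(w_n)$ is a minimizing sequence for $w$.

In particular every $X\in(T\oo)_x$ has exactly one minimal lifting $z=ia$, namely $w-Q(w)$ for any lifting $w$. If $ib\in\g_x$, the polynomial $\|a+tb\|_p^p=\Tr((a+tb)^p)$ has a minimum at $t=0$, so that
\begin{equation}\label{orth}
\Tr(a^{p-1}b)=0\qquad\hbox{for all } ib\in\g_x.
\end{equation}

Let $\Lambda$ be a curve in $\upe$, and put $\gamma=\Lambda\cdot x$ and $u=\Lambda(t)$. The action of $u^*$ carries $\dot\gamma(t)$ to $(d\pi_x)_1(u^*\dot\Lambda(t))$, and $(d\pi_{u\cdot x})_1(w)$ to $(d\pi_x)_1(u^*wu)$. So $w$ is a lifting of $\dot\gamma(t)$ if and only if $u^*wu-u^*\dot\Lambda(t)\in\g_x$, and therefore
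\begin{equation}\label{speed}
\|\dot\gamma\|_\gamma=\dist(\Lambda^*\dot\Lambda,\g_x)\le\|\dot\Lambda\|_p.
\end{equation}

The next statement is essentially Proposition 4.8 of \cite{alr}. A linear equation is enough to prove it.

\begin{lem}\label{lift}
For every curve $\gamma$ in $\oo$ starting at $x$ there is a curve $\Gamma$ in $\upe$ with $\Gamma(0)=1$, $\Gamma\cdot x=\gamma$ and $\|\dot\Gamma\|_p=\|\dot\gamma\|_\gamma$. We call $\Gamma$ an isometric lifting of $\gamma$.
\end{lem}
\begin{proof}
Since $\pi_x$ is a submersion, $\gamma=\Lambda\cdot x$ for some curve $\Lambda$ with $\Lambda(0)=1$. The function $y=Q(\Lambda^*\dot\Lambda)$ is piecewise continuous, so the linear equation
$$
\dot g=gy,\qquad g(0)=1,
$$
has a solution in $1+\bpe$ defined on $[0,1]$. From $y^*=-y$ we get $gg^*=1$, and since $g-1$ is compact, $g$ is unitary. As $g^*\dot g=y\in\g_x$, the curve $g\cdot x$ is constant by (\ref{speed}). Thus $\Gamma=\Lambda g^*$ satisfies $\Gamma\cdot x=\gamma$. Finally $\dot\Gamma=\Lambda(\Lambda^*\dot\Lambda-y)g^*$, whose norm is $\|\dot\gamma\|_\gamma$ by (\ref{speed}).
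\end{proof}

\section{Lengths of curves in $\upe$}

We regard the unit sphere of $\h$ as the sphere of a real Hilbert space. A curve in it from $\xi$ to $\eta$ has length at least $\arccos\re\langle\eta,\xi\rangle$. If $\eta\ne-\xi$, equality holds only when the curve runs monotonically along the shorter arc of great circle.

If $\Gamma$ is a curve in $\upe$ and $\xi$ is a unit vector, then $\Gamma\xi$ is a curve in the sphere, of length at most $L_p(\Gamma)$. Taking for $\xi$ the eigenvectors of $\Gamma(1)$, we find that
\begin{equation}\label{angle}
\|\log\Gamma(1)\|\le L_p(\Gamma)\qquad\hbox{if }\Gamma(0)=1.
\end{equation}

\begin{lem}\label{spheres}
Let $\Gamma$ be a curve in $\upe$, $\{\xi_k\}$ an orthonormal basis of $\h$, and $I\subset[0,1]$ an interval. If $r_k$ is the length of $\Gamma\xi_k$ on $I$, then $(\sum_k r_k^p)^{1/p}\le L_p(\Gamma|_I)$.
\end{lem}
\begin{proof}
For $c\in\bpe$, Jensen's inequality gives $\|c\xi_k\|^p=\langle|c|^2\xi_k,\xi_k\rangle^{p/2}\le\langle|c|^p\xi_k,\xi_k\rangle$, and so $\sum_k\|c\xi_k\|^p\le\|c\|_p^p$. By Minkowski's inequality,
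$$
\Big(\sum_k\Big(\int_I\|\dot\Gamma\xi_k\|\,dt\Big)^p\Big)^{1/p}\le\int_I\Big(\sum_k\|\dot\Gamma\xi_k\|^p\Big)^{1/p}dt\le\int_I\|\dot\Gamma\|_p\,dt.
$$
\end{proof}

The following lemma takes the place of the convexity theorem.

\begin{lem}\label{cosine}
Let $0\le r\le\pi/2$, let $h$ be a hermitian operator with $\|h\|\le\pi-r$, and let $\xi$ be a unit vector such that $\re\langle e^{ih}\xi,\xi\rangle\ge\cos r$. Then
$$
|\langle h\xi,\xi\rangle|\le r,
$$
and equality implies that $\xi$ is an eigenvector of $h$.
\end{lem}
\begin{proof}
The hypotheses hold also for $-h$, so it suffices to show that $\langle h\xi,\xi\rangle\ge r$ implies $h\xi=r\xi$. Put
$$
f(t)=\cos t+t\sin r.
$$
The derivative $\sin r-\sin t$ is positive on $(-\pi,r)$ and negative on $(r,\pi-r)$. Hence $f(t)<f(r)$ at every point $t\ne r$ of the spectrum of $h$. On the other hand,
$$
\langle f(h)\xi,\xi\rangle=\re\langle e^{ih}\xi,\xi\rangle+\langle h\xi,\xi\rangle\sin r\ge f(r).
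$$
So the spectral measure of $h$ at $\xi$ is concentrated at $r$.
\end{proof}

\begin{prop}\label{key}
Let $a,b\in\bpe_h$ with $\|a\|\le\pi/4$, $\|b\|\le\pi/2$ and $\Tr(a^{p-1}b)=0$. Let $\Gamma$ be a curve in $\upe$ from $1$ to $e^{ia}e^{ib}$, with $L_p(\Gamma)\le\min\{\|a\|_p,\pi/4\}$. Then $b=0$, $L_p(\Gamma)=\|a\|_p$, and
$$
\Gamma(t)=e^{is(t)a},\qquad\hbox{where } s(t)\|a\|_p=L_p(\Gamma|_{[0,t]}).
$$
\end{prop}
\begin{proof}
Choose an orthonormal basis with $a\xi_k=\theta_k\xi_k$. Put $b_k=\langle b\xi_k,\xi_k\rangle$, and let $r_k\le\pi/4$ be the length of $\Gamma\xi_k$. Since $\xi_k$ is an eigenvector of $a$,
$$
\re\langle e^{i(\theta_k+b)}\xi_k,\xi_k\rangle=\re\langle e^{ia}e^{ib}\xi_k,\xi_k\rangle\ge\cos r_k.
$$
Moreover $\|\theta_k+b\|\le3\pi/4\le\pi-r_k$. Lemma \ref{cosine} gives $|\theta_k+b_k|\le r_k$, and by the convexity of $t^p$,
\begin{equation}\label{terms}
\theta_k^p+p\,\theta_k^{p-1}b_k\le(\theta_k+b_k)^p\le r_k^p.
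\end{equation}
Summing over $k$ and using Lemma \ref{spheres},
$$
\|a\|_p^p=\|a\|_p^p+p\,\Tr(a^{p-1}b)\le\sum_kr_k^p\le L_p(\Gamma)^p\le\|a\|_p^p.
$$
Hence $L_p(\Gamma)=\|a\|_p$, and both inequalities in (\ref{terms}) are equalities for every $k$. The first one gives $b_k=0$. The second one gives $r_k=|\theta_k|$ and, by Lemma \ref{cosine}, that $\xi_k$ is an eigenvector of $b$. Its eigenvalue is $b_k=0$, so $b=0$.

Now $\Gamma\xi_k$ joins $\xi_k$ to $e^{i\theta_k}\xi_k$ and has length $|\theta_k|$, so it runs along the great circle:
$$
\Gamma(t)\xi_k=e^{i\operatorname{sgn}(\theta_k)v_k(t)}\xi_k,
$$
where $v_k(t)$ is its length on $[0,t]$. Put $v(t)=(v_k(t))_k\in\ell^p$. By Lemma \ref{spheres},
$$
\|v(t)\|_p+\|v(1)-v(t)\|_p\le L_p(\Gamma|_{[0,t]})+L_p(\Gamma|_{[t,1]})=\|a\|_p=\|v(1)\|_p.
$$
Thus $\|v(t)\|_p=L_p(\Gamma|_{[0,t]})$, and the strict convexity of $\ell^p$ forces $v(t)=s(t)v(1)$, with $s$ as in the statement. Since $v_k(1)=|\theta_k|$, this means that $\Gamma(t)=e^{is(t)a}$.
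\end{proof}

\section{Minimal curves in $\oo$ with given initial data}

\begin{teo}\label{main}
Let $x\in\oo$ and $X\in(T\oo)_x$, and let $z$ be the minimal lifting of $X$. Assume that $\|z\|_p\le\pi/4$. The curve
$$
\delta(t)=e^{tz}\cdot x,\qquad t\in[0,1],
$$
has initial data $x,X$ and length $\|z\|_p$, and the following hold.
\begin{enumerate}
\item If $\|z\|_p\le\rho/2$, then $\delta$ is minimal.
\item If $\|z\|_p<\rho/2$, every minimal curve $\gamma$ from $x$ to $e^z\cdot x$ is a monotone reparametrization of $\delta$, and $\gamma=\delta$ if $\gamma$ has constant speed.
\item Every minimal curve $\gamma$ of constant speed with $\gamma(0)=x$ and $\dot\gamma(0)=X$ equals $\delta$.
\end{enumerate}
In particular, if $\rho\ge\pi/2$, then $\delta$ is minimal for $\|z\|_p\le\pi/4$, and it is the unique minimal curve joining its endpoints for $\|z\|_p<\pi/4$.
\end{teo}
\begin{proof}
We may suppose that $z\ne0$. By (\ref{speed}), $\delta$ has constant speed $\|z\|_p$.

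Let $\gamma$ be a curve from $x$ to $e^z\cdot x$ such that
\begin{equation}\label{competitor}
L(\gamma)\le\|z\|_p\qquad\hbox{and}\qquad L(\gamma)+\|z\|_p<\rho,
\end{equation}
and let $\Gamma$ be an isometric lifting of $\gamma$. Then $g=e^{-z}\Gamma(1)\in G_x$. The curve $e^{-tz}$ followed by $e^{-z}\Gamma(t)$ joins $1$ to $g$, and has length $\|z\|_p+L(\gamma)$. This is less than $\rho$, so $\log g\in\g_x$. It is at most $\pi/2$, so $\|\log g\|\le\pi/2$ by (\ref{angle}). Write $z=ia$ and $\log g=ib$, so that $\Gamma(1)=e^{ia}e^{ib}$. By (\ref{orth}), Proposition \ref{key} applies, and gives
$$
L(\gamma)=\|z\|_p,\qquad\gamma(t)=\delta(s(t)),\qquad s(t)=L(\gamma|_{[0,t]})/\|z\|_p.
$$
If $\|z\|_p\le\rho/2$, a curve strictly shorter than $\delta$ would satisfy (\ref{competitor}), which is absurd. This proves 1. If $\|z\|_p<\rho/2$, every minimal curve satisfies (\ref{competitor}), and this proves 2.

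For 3, let $\Gamma$ be an isometric lifting of $\gamma$, and put $w=\log\Gamma(1)$. Then $L_p(\Gamma)=\|X\|_x\le\pi/4$, and $\|w\|\le\pi/4$ by (\ref{angle}). The curve $e^{tw}\cdot x$ has the same endpoints as the minimal curve $\gamma$, so $L_p(\Gamma)=L(\gamma)\le\|w\|_p$. Proposition \ref{key}, with $ia=w$ and $b=0$, gives $\|w\|_p=\|X\|_x$ and $\Gamma(t)=e^{tw}$. Thus $w$ is a minimal lifting of $X$, and $w=z$.
\end{proof}

Since $tz$ is the minimal lifting of $tX$, the first statement of the introduction follows by rescaling.

\begin{rem}
The parity of $p$ was used only to differentiate the norm in (\ref{orth}). For real $p\ge2$ and $a,b\in\bpe_h$, the derivative of $\|a+tb\|_p^p$ at $t=0$ is $p\,\Tr(|a|^{p-2}ab)$ \cite{aeg}. With $|a|^{p-2}a$ in place of $a^{p-1}$ and $|t|^p$ in place of $t^p$, the same proof gives Theorem \ref{main} for all real $p\in[2,\infty)$.
\end{rem}

\section{Completeness of $\oo$}

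The following is Theorem 5.5 of \cite{alr}. It needs only Lemma \ref{lift} and the standard device of lifting a Cauchy sequence, used in this context in \cite{acl,lar19}.

\begin{teo}
The function $d$ is a complete metric on $\oo$.
\end{teo}
\begin{proof}
If $x'=v\cdot x$ with $v\in\upe$, the curve $e^{t\log v}\cdot x$ shows that $d(x,x')\le\frac{\pi}{2}\|v-1\|_p$. Conversely, if $d(x,x')<\varepsilon$, Lemma \ref{lift} provides $v\in\upe$ with $v\cdot x=x'$ and $\|v-1\|_p<\varepsilon$. In particular $d(x,x')=0$ implies $x=x'$, by continuity of the action.

Given a Cauchy sequence, pass to a subsequence with $d(x_n,x_{n+1})<2^{-n}$, and choose $v_n$ with $v_n\cdot x_n=x_{n+1}$ and $\|v_n-1\|_p<2^{-n}$. The products $u_n=v_{n-1}\cdots v_1$ satisfy $u_n\cdot x_1=x_n$ and $\|u_{n+1}-u_n\|_p<2^{-n}$, so they converge to some $u\in\upe$. Then $d(x_n,u\cdot x_1)\le\frac{\pi}{2}\|u-u_n\|_p\to0$.
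\end{proof}

\section{Examples: the hypothesis on the isotropy group}

The number $\rho$ is always positive in our setting. Indeed, $G_x$ is a submanifold with tangent space $\g_x$ at $1$, so the inverse function theorem, applied to $\exp:\g_x\to G_x$, shows that $\log g\in\g_x$ for all $g\in G_x$ with $\|g-1\|_p$ small; and $\|g-1\|_p\le d_p(1,g)$.

\begin{ejem}
Let $\oo_A$ be the orbit of a self-adjoint operator $A$ under conjugation by $\upe$. If $g\in\upe$ commutes with $A$, so does $\log g$. Hence $\rho=\infty$, and the three assertions of Theorem \ref{main} hold for all $\|z\|_p\le\pi/4$.
\end{ejem}

\begin{ejem}\label{finite}
Let $P$ be a projection of rank one, $N\ge5$, and $G$ the cyclic group generated by $e^{2\pi iP/N}$. This group is locally exponential. For $\oo=\upe/G$ and $x=G$ we have $\g_x=0$ and, by (\ref{angle}), $\rho=2\pi/N$. Each $z=i\tau P$, $\tau>0$, is a minimal lifting, of norm $\tau$. The curves
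$$
e^{it\tau P}\cdot x\qquad\hbox{and}\qquad e^{it(\tau-\rho)P}\cdot x,\qquad t\in[0,1],
$$
have the same endpoints, and lengths $\tau$ and $|\tau-\rho|$. So uniqueness fails at $\tau=\rho/2$, and minimality fails for every $\tau>\rho/2$, although $\rho/2<\pi/4$. Both conditions on $\rho$ in Theorem \ref{main} are therefore sharp.
\end{ejem}

\begin{ejem}\label{connected}
Let $P_1,P_2$ be mutually orthogonal projections of rank one, $N\ge9$, and
$$
G=\{e^{it(P_1+NP_2)}:t\in\mathbb R\}.
$$
This group is compact and connected, and equals the exponential of its Lie algebra. Let $\oo=\upe/G$, $x=G$ and $w=2\pi iP_1/N$. Then $e^w\in G$ and $w\notin\g_x$. The minimal lifting $z=w-Q(w)$ satisfies $0<\|z\|_p\le2\pi/N<\pi/4$, and $e^z=e^we^{-Q(w)}\in G$. Thus $\delta$ is a closed curve of positive length less than $\pi/4$, and it is not minimal.
\end{ejem}

\begin{thebibliography}{99}

\bibitem{aeg} J. G. Aiken, J. A. Erdos, J. A. Goldstein, Unitary approximation of positive operators, Illinois J. Math. 24 (1980), 61--72.

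\bibitem{acl} E. Andruchow, E. Chiumiento, G. Larotonda, Homogeneous manifolds from noncommutative measure spaces, J. Math. Anal. Appl. 365 (2010), 541--558.

\bibitem{al} E. Andruchow, G. Larotonda, Hopf--Rinow theorem in the Sato Grassmannian, J. Funct. Anal. 255 (2008), 1692--1712.

\bibitem{alr} E. Andruchow, G. Larotonda, L. Recht, Finsler geometry and actions of the $p$-Schatten unitary groups, Trans. Amer. Math. Soc. 362 (2010), 319--344; arXiv:0808.2274.

\bibitem{ar} E. Andruchow, L. Recht, Grassmannians of a finite algebra in the strong operator topology, Internat. J. Math. 17 (2006), 477--491.

\bibitem{dmr} C. E. Dur\'an, L. E. Mata-Lorenzo, L. Recht, Metric geometry in homogeneous spaces of the unitary group of a $C^*$-algebra. Part I: minimal curves, Adv. Math. 184 (2004), 342--366.

\bibitem{lar19} G. Larotonda, The metric geometry of infinite dimensional Lie groups and their homogeneous spaces, Forum Math. 31 (2019); arXiv:1805.02631.

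\bibitem{lar26} G. Larotonda, Short curves in homogeneous spaces of the unitary group for unitarily invariant norms, arXiv:2610.31535 (2026).

\bibitem{lm} G. Larotonda, M. Miglioli, Convexity of sums of eigenvalues of a segment of unitaries, arXiv:2408.16906.

\bibitem{mc} C. A. McCarthy, $c_p$, Israel J. Math. 5 (1967), 249--271.

\bibitem{mig} M. Miglioli, Geometry of infinite dimensional unitary groups: convexity and fixed points, arXiv:2203.06315.

\bibitem{pr} H. Porta, L. Recht, Minimality of geodesics in Grassmann manifolds, Proc. Amer. Math. Soc. 100 (1987), 464--466.

\end{thebibliography}

\end{document}
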